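\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathrel{\mathcal R}}
\renewcommand{\L}{\mathrel{\mathcal L}}
\newcommand{\J}{\mathrel{\mathcal J}}
\renewcommand{\H}{\mathrel{\mathcal H}}

\title{The Brzozowski--McCammond conjecture in index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 20M05, 20M10, 20M30, 20M35, 20F50
\end{center}

\begin{abstract}
For every large $q$, we determine which elements of the free Burnside monoid satisfying $x^2=x^{2+q}$ are rational languages. They are the elements not divisible by the square of a regular element that lies in no subgroup. The condition is decidable, and it also describes the elements that are finite $\J$-above and those detected by elliptic actions on locally finite trees. It is sufficient for every $q$. For $x^2=x^3$, the proof reduces Brzozowski's conjecture to squares of regular elements.
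\end{abstract}

\section{Introduction}

This paper finds how far the structure theory of free Burnside monoids extends to index two. Let $B_X(n,q)$ be the monoid generated by a finite set $X$ subject to all the relations $v^n=v^{n+q}$. Brzozowski \cite{Brz} conjectured that, for $q=1$, each of its elements is a rational language, and McCammond \cite{McC} extended the conjecture to all $q$. For $n\geq3$ it was proved in the work of de Luca and Varricchio \cite{dLV}, McCammond, do Lago \cite{Lago1} and Guba \cite{Gub}. In that range the monoid is finite $\J$-above and has cyclic subgroups, and Rhodes and Silva \cite{RS} use these facts to let it act on a locally finite tree. They quote them for every $n$ \cite[Proposition 9.2]{RS}, but index two is different. For $n=2$ and $q\geq2$, do Lago \cite{Lago2} gave examples of noncyclic subgroups, which are infinite for large $q$ and then yield classes that are not rational. The closest positive results are those of Plyushchenko and Shur \cite{PS1,PS2}, who treat the classes of almost overlap-free words for $q=1$ and two letters. See \cite{LS} for a survey.

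We show that a single ideal accounts for the difference. Let $\Sigma$ be the ideal of $B_X(2,q)$ generated by the squares of those regular elements that lie in no subgroup. Membership in $\Sigma$ is decidable. For every $q$, each element outside $\Sigma$ is finite $\J$-above, is a rational language, and has only cyclic subgroups above it. For $q\geq2$, each element of $\Sigma$ lies below a subgroup that maps onto the free Burnside group of rank $q$ and exponent $q$. It follows that, for all odd $q\geq665$ and all $q\geq8000$, {\em the conjecture holds for an element if and only if that element is outside $\Sigma$} (Theorem \ref{main}).

We do not settle Brzozowski's original case $x^2=x^3$, nor the word problem inside $\Sigma$. For $x^2=x^3$ we obtain the positive result outside $\Sigma$, and a reduction of the whole conjecture to squares of regular elements (Corollary \ref{reduction}).

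The facts on transitions in Section 2 are essentially known \cite{Lago2,LS}. They refine the observation that these monoids coincide with their Rhodes expansions \cite[Lemma 9.1]{RS}. Sections 3 and 4 contain the main argument, which uses no rewriting system. The invariant of Section 5 is a variant of do Lago's fundamental graph \cite{Lago2}.

\section{Transitions}

We fix $X$ and $q\geq1$, and write $B=B_X(2,q)=X^*/{\sim}$. The class of a word $w$ is $[w]$. A {\em step at $v$} replaces a factor $v^2$ by $v^{2+q}$, or conversely.

We apply Green's relations of $B$ to words. A word $y$ {\em divides} $w$ if $w\leq_{\J}y$, that is, if $y$ is a factor of some word in $[w]$. An element is {\em finite $\J$-above} if it has finitely many divisors in $B$. A {\em regular word} is a nonempty word representing a regular element of $B$. To avoid a clash of terms, regular languages are called {\em rational}.

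Being periodic, $B$ is stable and ${\J}={\mathcal D}$ \cite{RSt}. Thus $xy\J x$ implies $xy\R x$, and dually. We have $v^k\H v^2$ for $k\geq2$, so squares are regular. Every factor of a power of $v$ of length at least $2|v|$ is $\J$-equivalent to $v^2$. All the statements below have left-right duals, which we use freely.

In a word $pac$, the marked letter $a$ is a {\em right transition} if $pa<_{\R}p$. Its {\em label} is $([p],a)$. Left transitions are defined dually.

\begin{lemma}\label{trans}
\begin{itemize}
\item[(i)] $\R$-equivalent words have the same sequence of labels of right transitions.
\item[(ii)] If $w\leq_{\R}x$, then $x$ is $\R$-equivalent to a prefix of $w$. Hence the words $\R$-above $w$ are pairwise $\R$-comparable.
\item[(iii)] If $w\leq_{\R}x$ and $x$ ends with a right transition, then $w$ has a prefix in $[x]$.
\end{itemize}
\end{lemma}

\begin{proof}
Insert $v^q$ after a prefix $pv^2$. No inserted letter is a right transition, and the prefix before each other letter keeps its class. So the sequence of labels depends only on $[w]$. It is also unchanged from $w$ to $wr$ if $wr\R w$. This proves (i). For (ii) and (iii), write $w\sim xy$ and locate in $w$ the last right transition of $x$.
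\end{proof}

\begin{lemma}\label{suffix}
If $wr\R w$ and $r$ is nonempty, then $w$ has a regular suffix $z$ with $zr\R z$. The same then holds for the longest regular suffix of $w$.
\end{lemma}

\begin{proof}
Take $r'$ with $wrr'\sim w$. The word $e=(rr')^{2q}$ is idempotent in $B$, and $w\sim we$. By the dual of Lemma \ref{trans}(ii), $w$ has a suffix $z\L e$. It is regular and $z\sim ze$, whence $zr\R z$. The last claim holds because $\R$ is a left congruence.
\end{proof}

A nonempty word is {\em tight} if none of its proper factors is $\J$-equivalent to it. By stability, this means that it begins with a left transition and ends with a right transition.

\begin{lemma}\label{core}
Every nonempty word $v$ can be written as $lxr$ with $x$ tight, $lx\L x$ and $xr\R x$. If $v$ is not regular, then every factor of $v$ that is $\J$-equivalent to $v$ contains this occurrence of $x$.
\end{lemma}

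\begin{proof}
Take for $x$ a minimal factor $\J$-equivalent to $v$. Suppose there are two such occurrences $x$ and $x'$, with $x'$ ending after $x$. Let $xt$ be the factor running from the start of $x$ to the end of $x'$. Then $xt\R x$, so $zt\R z$ for a regular suffix $z$ of $x$. Since $x'$ is tight, $zt$ is not a suffix of $x'$. Hence $x'$ is a suffix of $zt$. It follows that $zt\J v$, so $v$ is regular.
\end{proof}

\begin{lemma}\label{conj}
If $px\leq_{\R}x$, then $p^2x\L x$ or $p^2x\R p^2$.
\end{lemma}

\begin{proof}
Both $x$ and $p^2$ are $\R$-above $p^2x$, so they are comparable. If $x\sim p^2y$, then $p^2x\sim p^4y\L p^2y\sim x$. If $p^2\sim xy$, then $p^2xy\sim p^4\R p^2$.
\end{proof}

\begin{lemma}\label{cover}
Let $\zeta$ be a regular factor of a power of $v$, with $|\zeta|\geq|v|$. Then $z^2\J v^2$ for some $z\R\zeta$.
\end{lemma}

\begin{proof}
We have $\zeta=v_1o=ov_2$, where $v_1$ and $v_2$ are conjugates of $v$. Take $y$ with $\zeta y\zeta\sim\zeta$ and put $z=\zeta yv_1$. Then $zo\sim\zeta$, so $z\R zo\R\zeta$. Therefore
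\[
z^2\R z^2o\sim z\zeta=zov_2\sim\zeta v_2=v_1^2o\J v^2.\qedhere
\]
\end{proof}

\section{Filters and active letters}

A {\em filter} is a nonempty subset $U$ of $B$ containing the divisors of its elements. We fix one, and write $w\in U$ for $[w]\in U$. Let $\approx$ be the congruence generated by the steps at words $v$ with $v^2\in U$. For words in $U$, the congruences $\approx$ and $\sim$ agree.

Let $\sigma(w)$ be the longest suffix of $w$ in $U$. If $w\notin U$, the letter before $\sigma(w)$ is the left transition at which the suffixes of $w$ leave $U$. So by Lemma \ref{trans}(i), $[\sigma(w)]$ depends only on $[w]$.

In a word $pac$, the letter $a$ is {\em idle} if $\sigma(p)a\R\sigma(p)$, and {\em active} otherwise. Equivalently, $a$ is idle if $za\R z$ for some suffix $z\in U$ of $p$. Its status depends only on $[p]$ and $a$. The following properties are immediate:
\begin{itemize}
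\item[(A1)] If all the letters of $r$ are idle in $pr$, then $\sigma(pr)=\sigma(p)r\R\sigma(p)$.
\item[(A2)] A letter of $w$ that is active in $pw$ is active in $w$.
\item[(A3)] If $f\notin U$, then the last letter of $f$ and the letters of $c$ have the same status in $pfc$ as in $fc$.
\end{itemize}
{\em Left active} letters are defined dually. A word is {\em firm} if its first letter is left active and its last letter is active. Tight words are firm, and firm words in $U$ are tight.

\begin{lemma}\label{active}
\begin{itemize}
\item[(i)] If $w\approx w'$, then $w$ and $w'$ have the same sequence of active letters, and the prefixes before corresponding active letters are $\approx$-equivalent.
\item[(ii)] If $f\notin U$ is firm and $pfc\approx p'fc$, then $pf\approx p'f$.
\end{itemize}
\end{lemma}

\begin{proof}
If $v^2\in U$, the letters of a factor $v^q$ inserted after $v^2$ are idle. This gives (i). In (ii), by (A3), the last letter of $f$ is active in both words and is followed by equally many active letters. So (i) applies.
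\end{proof}

The next lemma follows a firm factor along a derivation.

\begin{lemma}\label{track}
Let $f$ be firm, and let $w$ arise from $pfc$ by a step at $v$, where $v^2\in U$. Then either $f$ is a factor of $v^{2+q}$, or
\begin{equation}\label{tracked}
w=p'f'c',\qquad f'\mbox{ is firm},\qquad f'\approx f,\qquad pf\approx p'f,\qquad fc\approx fc'.
\end{equation}
Hence, if $f\notin U$, every word $w\approx pfc$ has a factorization (\ref{tracked}).
\end{lemma}

\begin{proof}
Let $v^k$ be the replaced factor. We may assume that it does not contain $f$.

Suppose it lies inside $f$, and turns $f$ into $f_1$. By Lemma \ref{active}(i), $f_1=f_2r$, where $f_2\approx f$ ends with an active letter. Dually, $f_2=lf'$, where $f'\approx f$ begins with a left active letter. By (A2), $f'$ is firm. Since $lf\approx f\approx fr$, we may take $p'=pl$ and $c'=rc$.

Otherwise, by symmetry, we may assume that $v^k$ starts before $f$ starts and ends before $f$ ends. It covers at most $2|v|$ letters of $f$, since the first letter of $f$ is left active. The step can therefore be made by inserting or deleting $v^q$ inside $p$. Calling the result $p'$, we get (\ref{tracked}) with $f'=f$ and $c'=c$.
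\end{proof}

\begin{lemma}\label{factors}
Every factor of a word $w'\approx w$ either is $\J$-equivalent to a factor of $w$, or divides a regular factor of $w$ that lies in $U$.
\end{lemma}

\begin{proof}
We use induction on the number of steps. Suppose $w'$ arises by a step at $v$ from a word $w''$ for which the claim holds. Then $v^2\in U$ is a regular factor of $w''$, so it divides a regular factor of $w$ in $U$. It suffices to consider a tight factor $f$ of $w'$. By Lemma \ref{track}, $f$ divides $v^2$ or is equivalent to a factor of $w''$.
\end{proof}

Two filters are of particular interest:
\begin{itemize}
\item[] $U_1$, the set of finite $\J$-above elements;
\item[] $U_2$, the set of those $s\in U_1$ such that every subgroup consisting of divisors of $s$ is cyclic.
\end{itemize}

\begin{lemma}\label{square}
Let $U$ be $U_1$ or $U_2$, and let $w\notin U$. Then some word $w'\approx w$ has a factor $v^2\notin U$ with $v\in U$.
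\end{lemma}

\begin{proof}
Let $m$ be the shortest prefix of $w$ outside $U$. Suppose first that all the squares in all the words $m'\approx m$ lie in $U$. Then these words form the class $[m]$. Every idempotent divisor $e$ of $m$ lies in $U$, because $e^2$ is a factor of a word in $[m]$. So all regular divisors of $m$ lie in $U$.

By Lemma \ref{factors}, the divisors of $m$ fall into finitely many $\J$-classes. Let $y$ be a divisor. By Lemma \ref{suffix}, its $\R$-class is trivial or consists of the elements $[yr]$ with $zr\R z$, where $z$ is the longest regular suffix of $y$. Since $z\in U$, this $\R$-class is finite. So are the $\L$-class of $y$, by duality, and hence its $\J$-class. Thus $m\in U$, a contradiction.

Therefore some $m'\approx m$ has a factor $v^2\notin U$. The last letter of $m$ is active, and the prefix before it lies in $U$. By Lemma \ref{active}(i), the last active letter of $m'$ is also preceded by a prefix in $U$. So if $m'=m_1m_2$ with $m_1\notin U$, the letters of $m_2$ are idle, and $m_2\in U$ by (A1). It follows that $v\in U$.
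\end{proof}

\section{The Square Theorem}

\begin{theorem}[Square Theorem]\label{sq}
Let $U$ be $U_1$ or $U_2$, and let $s\notin U$. Then there is a regular element $z\in U$ such that $z^2\notin U$ and $z^2$ divides $s$.
\end{theorem}

Until the proof is complete, we assume that there is no such $z$. Call a word $v$ {\em bad} if $v^2\notin U$ and $v^2$ divides $s$. Bad words exist by Lemma \ref{square}, and we fix a shortest one, $u$. Our aim is to show that $u^2\in U$. By Lemma \ref{cover} and our assumption,
\begin{itemize}
\item[(N)] if $v$ is bad, then every regular factor of a power of $v$ that lies in $U$ is shorter than $v$.
\end{itemize}

Let $v$ be any bad word in $U$. By (N), it is not regular. Write $v=lxr$ as in Lemma \ref{core}, and put
\[
M_j=x(rlx)^j\quad(j\geq1),\qquad M=M_1.
\]
We call $M$ the {\em core} of $v^2$. Since $v^{j+1}=lM_jr$, we have $M_j\J v^2$, and so $M_j\notin U$. The next four lemmas use this notation.

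\begin{lemma}\label{firm}
Each $M_j$ is firm.
\end{lemma}

\begin{proof}
Suppose its last letter $a$ is idle. By Lemma \ref{suffix}, $M_j$ has a suffix $za\R z$ with $z\in U$ regular. This is not a suffix of $x$, which is tight, so it ends with $x$. It is not a suffix of $lx$ either, since it would then be $\J$-equivalent to $v$. So it ends with $lx$. Then $zar\R z$ is a regular factor of $v^{j+1}$ that lies in $U$ and ends with $v$, contrary to (N). The first letter is treated dually.
\end{proof}

The following lemma is what allows us to use the minimality of $u$.

\begin{lemma}\label{period}
Let $M'\approx M$ begin with a tight word $x'\sim x$. Let $Qy$ be a prefix of $M'$ that is longer than $x'$ and ends with an active letter, where $y\sim x$. Then $Q$ is bad.
\end{lemma}

\begin{proof}
By Lemma \ref{active}(i), $M$ has a prefix $\pi\approx Qy$ ending with an active letter. It has more active letters than $x$, so $\pi=xt$ for some nonempty $t$. The letters of $r$ are idle in $xr$, so $\pi$ is longer than $xr$. Moreover $\pi<_{\J}x$, for otherwise $\pi\R x$ and the last letter of $\pi$ would be idle.

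By the dual of Lemma \ref{trans}(iii), we can write $\pi=Q'y'$ with $y'\sim x$. Now $Qx\sim xt\sim Q'x$, and hence
\[
Q^2x\sim xt^2\sim (Q')^2x.
\]
As $xt^2<_{\J}x$, Lemma \ref{conj} yields
\begin{equation}\label{QQ}
Q^2\R xt^2\R (Q')^2.
\end{equation}

Suppose that $|Q'|\geq|xr|$. Then $y'$ lies in the suffix $lx$ of $M$. By Lemma \ref{core} it contains the final $x$, so $\pi=M$. Thus $xt^2=M_2$ and $Q^2\J v^2$, so $Q$ is bad.

Suppose instead that $|Q'|<|xr|$. Then $xr=Q'o$ for a prefix $o$ of $y'$, and
\[
\pi\R\pi r\sim Q'xr=(Q')^2o.
\]
The last word lies between $(Q')^2x$ and $(Q')^2$ in the $\R$-order. So (\ref{QQ}) gives $\pi\R Q^2$. Hence $l\pi\L\pi$ is a regular factor of $v^2$ that is longer than $v$. By (N), $\pi\notin U$. Since $\pi$ divides $s$, the word $Q$ is bad.
\end{proof}

Let $W$ be the two-sided infinite word $\cdots uuu\cdots$. The {\em phase} of an occurrence in $W$ is its starting position modulo $|u|$.

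\begin{lemma}\label{phase}
Suppose that, for some $j$, a firm factor of $W$ is $\approx$-equivalent to $M_j$. Then all such occurrences, for all $j$, have the same phase. They are the words $P^jx'$, where $x'\sim x$ and $P$ is a power of the conjugate of $u$ with that phase.
\end{lemma}

\begin{proof}
By Lemmas \ref{active}(i) and \ref{firm}, a firm word equivalent to $M_j$ under $\approx$ begins with a firm word equivalent to $M$. So let $M'\approx M$ be a firm factor of $W$, and number positions so that it starts at $0$. By Lemma \ref{active}(i), (A2) and their duals, $M'$ has a tight prefix $x'\sim x$ and a tight suffix $x''\sim x$. Write $M'=Px''$. By Lemma \ref{period}, $P$ is bad, so $|P|\geq|u|$.

Let $N\approx M$ be any firm factor of $W$, with tight suffix $y\sim x$. Translate $N$ by a multiple of $|u|$ so that $y$ starts at a position $d$ with $0\leq d<|u|$. Neither of two equivalent tight words can properly contain the other. Therefore $y$ ends before $x''$ does, and $M'$ has a prefix $Qy$ with $|Q|=d$. The last letter of $N$ is active in every left extension of $N$, by (A3). So it is active in $Qy$, by (A2). If $d>0$, then $Qy$ is longer than $x'$, and Lemma \ref{period} makes $Q$ a bad word shorter than $u$. Hence $d=0$.

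Taking $N=M'$, we see that $|u|$ divides $|P|$ and that $x''=x'$. The same argument shows that every $N$ has the same phase as its own tight suffix. So every $N$ has phase $0$.

From $Px'\approx x'rlx$ we obtain $P^jx'\approx M_j$. The word $P^jx'$ occurs at phase $0$. It begins and ends with $M'$, so it is firm by (A3). Finally, two $\approx$-equivalent firm factors with the same starting position have equally many active letters, and so they coincide.
\end{proof}

Put
\[
\Lambda=\{w\in X^*\mid w\approx u^k\mbox{ for some }k\geq1\}.
\]

\begin{lemma}\label{splice}
If $pM_ic\in\Lambda$ and $p_1M_jc_1\in\Lambda$, then $pM_kc_1\in\Lambda$ for every $k\geq1$.
\end{lemma}

\begin{proof}
By Lemmas \ref{track} and \ref{phase}, there are powers of $u$ of the form $p'P^ix'c'$ and $p_1'P^jx'c_1'$ such that
\[
pM_i\approx p'M_i,\qquad M_jc_1\approx M_jc_1',\qquad |p'|\equiv|p_1'|\pmod{|u|}.
\]
Lemma \ref{active}(ii) and its dual give $pM\approx p'M$ and $Mc_1\approx Mc_1'$. As $M_k$ begins and ends with $M$, we get
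\[
pM_kc_1\approx p'M_kc_1'\approx p'P^kx'c_1',
\]
and the last word is a power of $u$.
\end{proof}

By Lemma \ref{square}, every divisor $w\notin U$ of $s$ satisfies
\begin{equation}\label{hascore}
w\approx gMh
\end{equation}
for some words $g,h$, where $M$ is the core of the square of some bad word in $U$.

\begin{lemma}\label{closed}
$\Lambda$ is a union of $\sim$-classes.
\end{lemma}

\begin{proof}
Let $pv^kc\in\Lambda$ with $k\geq2$. We show that a step at this power of $v$ stays in $\Lambda$. This is clear if $v^2\in U$, so we may assume that $v$ is bad.

If $v\in U$, then $v^k=lM_{k-1}r$, and Lemma \ref{splice} lets us replace $k$ by any integer greater than $1$.

If $v\notin U$, write $v\approx gMh$ as in (\ref{hascore}). Applying Lemma \ref{splice} to the copies of $M$ in two consecutive factors $v$, in either order, gives $pv^{k+1}c\in\Lambda$ and $pv^{k-1}c\in\Lambda$. Repeating this gives every exponent.
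\end{proof}

\begin{proof}[Proof of Theorem \ref{sq}]
By Lemma \ref{closed}, the divisors of $u^2$ are factors of words in $\Lambda$. The factors of $W$ represent finitely many elements of $B$. By Lemma \ref{factors}, the divisors of $u^2$ therefore fall into finitely many $\J$-classes.

Let $w\notin U$ be a divisor of $u^2$, and write it as in (\ref{hascore}). By Lemmas \ref{track} and \ref{phase},
\[
M\J M_2\approx P^2x'\J u^2,
\]
so $w\J u^2$. Thus every divisor outside the $\J$-class $K$ of $u^2$ lies in $U$.

Next, let $w\R u^2$. Then $w$ is a prefix of a word in $\Lambda$. Cut it after its last active letter, as $w=w_1w_2$. By Lemma \ref{active}(i), $w_1$ is equivalent to a prefix of a power of $u$, which leaves finitely many choices for $[w_1]$. For a fixed representative $w_1$, the class $[w]$ is determined by $[\sigma(w_1)w_2]$. By (A1), the latter lies in the $\R$-class of $\sigma(w_1)\in U$, which is finite. So the $\R$-class of $u^2$ is finite. Dually so is its $\L$-class, and hence $K$. This shows that $u^2\in U_1$.

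Finally, let $w\H u^2$, and write $w\approx gMh$. Then $w$ is both a prefix of a word in $\Lambda$ and a suffix of one. By Lemma \ref{splice}, $w\in\Lambda$. So the $\H$-class of $u^2$ consists of powers of $u$, and the subgroups of $K$ are cyclic.

For either choice of $U$ we have proved that $u^2\in U$. This contradicts the choice of $u$.
\end{proof}

Recall that $\Sigma$ is the ideal generated by the squares $z^2$, where $z$ is regular and lies in no subgroup. By stability, the last condition is equivalent to $z^2<_{\J}z$.

\begin{corollary}\label{outside}
Every $s\in B\setminus\Sigma$ is finite $\J$-above and is a rational language. Every subgroup consisting of divisors of $s$ is cyclic.
\end{corollary}

\begin{proof}
If $s\notin U_2$, then the element $z$ of Theorem \ref{sq} satisfies $z^2<_{\J}z$, so $s\in\Sigma$. A finite $\J$-above element is recognized by the Rees quotient that collapses its nondivisors.
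\end{proof}

Taking $U=U_1$ instead, we obtain the announced reduction.

\begin{corollary}\label{reduction}
$B$ is finite $\J$-above if and only if the square of each regular finite $\J$-above element is finite $\J$-above. For $q=1$, this condition implies Brzozowski's conjecture and the decidability of the word problem.
\end{corollary}

The assertion on the word problem follows from the first part of the next result.

\begin{proposition}\label{decide}
Given a word $s$ that is finite $\J$-above, one can compute a finite automaton for $[s]$. Membership in $\Sigma$ is decidable.
\end{proposition}

\begin{proof}
A {\em certificate} for $s$ consists of:
\begin{itemize}
\item a surjective morphism $\varphi$ from $X^*$ to a finite monoid $S$ satisfying $x^2=x^{2+q}$;
\item a word $w_t\in\varphi^{-1}(t)$ for each $t\geq_{\J}\varphi(s)$, with $w_1$ empty;
\item a derivation of $w_ta\sim w_{t\varphi(a)}$ whenever $a\in X$ and $t\varphi(a)\geq_{\J}\varphi(s)$.
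\end{itemize}
Certificates can be checked. If $s$ is finite $\J$-above, a Rees quotient provides one, so a search will find one. Given a certificate, induction on length shows that $w\sim w_{\varphi(w)}$ whenever $\varphi(w)\geq_{\J}\varphi(s)$. So $\varphi$ recognizes $[s]$, and $S$ displays the divisors of $s$ together with their products.

If $s\notin\Sigma$, then $s$ has a certificate by Corollary \ref{outside}, and inspection of $S$ confirms that $s\notin\Sigma$. If $s\in\Sigma$, there is a regular element $z\in U_1$ with $s\leq_{\J}z^2<_{\J}z$. This is clear if $s\in U_1$, and it follows from Theorem \ref{sq} otherwise. It can be confirmed by a certificate for $z$ and a derivation $s\sim pz^2c$. We run the two searches in parallel.
\end{proof}

\section{Subgroups}

Let $G(d,q)$ denote the free Burnside group of rank $d$ and exponent $q$, and let $G$ be the free Burnside group of exponent $q$ on the set $B\times X$.

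Fix a filter $U$. If $w\notin U$, let $\lambda(w)$ be the class of the shortest suffix of $w$ outside $U$. If $w\in U$, let $\lambda(w)=[w]$. By Lemma \ref{trans}(i), $\lambda(w)$ depends only on $[w]$. It determines $[\sigma(w)]$. Define
\[
\Theta(w)=\prod(\lambda(p),a)\in G,
\]
where the product runs, from left to right, over the factorizations $w=pac$ in which $a$ is active.

\begin{lemma}\label{theta}
$\Theta(w)$ depends only on $[w]$.
\end{lemma}

\begin{proof}
Insert $v^q$ after a prefix $pv^2$. The old letters contribute as before. If $v^2\in U$, the new letters are idle. If $v^2\notin U$, the contribution of a new letter depends only on its position in $v$, so the insertion contributes a $q$th power.
\end{proof}

\begin{lemma}\label{onto}
Let $K$ be a regular $\J$-class, and let $U$ consist of the elements strictly above $K$, where $1\notin K$. Let $w_1,\ldots,w_d\in K$ be pairwise not $\L$-equivalent, and let $b\in X$. Suppose that, for all $i$ and $j$,
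\begin{itemize}
\item[(i)] $w_ib\in K$, and $b$ is active in $w_ib$;
\item[(ii)] $w_ir\L w_j$ for some word $r$ whose letters are idle in $w_ir$.
\end{itemize}
Then the maximal subgroups of $K$ map onto $G(d,q)$.
\end{lemma}

\begin{proof}
By Lemma \ref{trans}(i), two words in $K$ have the same value of $\lambda$ if and only if they are $\L$-equivalent. So the generators $\gamma_i=(\lambda(w_i),b)$ are distinct. Let $\Theta_0$ be $\Theta$ followed by the retraction of $G$ onto $\langle\gamma_1,\ldots,\gamma_d\rangle\cong G(d,q)$.

Take an idempotent $e\L w_1$, with $\H$-class $H$. For $h\in H$, put $\theta(h)=\Theta_0(e)^{-1}\Theta_0(eh)$. This is the contribution of the letters of $h$ when they are read after any word $\L$-equivalent to $e$. Since $eh\L e$, the map $\theta$ is a homomorphism.

Fix $i$. Starting from $e$, read idle letters to reach the $\L$-class of $w_i$, and then read $b$. Since $w_ib\R w_i$, we can continue inside $K$ until we first reach the $\L$-class of some $w_j$. Then return to the $\L$-class of $e$ by idle letters. If $y$ is the word read, then $ey\in H$ and $\theta(ey)=\gamma_i$.
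\end{proof}

If $e\in K$ is idempotent, some letter of the second $e$ is active in $ee$, by (A1). So Lemma \ref{onto} always applies with $d=1$. In particular, {\em the $\H$-class of a regular word has at least $q$ elements}.

\begin{theorem}\label{groups}
Let $z$ be regular and lie in no subgroup. Then the maximal subgroups of the $\J$-class $K$ of $z^2$ map onto $G(q,q)$.
\end{theorem}

\begin{proof}
Let $U$ consist of the elements strictly above $K$, so that $z\in U$. By (A1), some letter after the prefix $z^2$ is active in $z^4$. Let $z^2rb$ be the prefix ending with the first such letter, and let $\zeta$ be the longest regular suffix of $\sigma(z^2r)$. The longest regular suffix of $\sigma(z^2)$ is at least as long as $z$. By (A1) and Lemma \ref{suffix}, it stays regular when $r$ is appended. Hence $|\zeta|\geq|z|$, and
\[
\zeta=v_1o=ov_2,
\]
where $v_1$ and $v_2$ are conjugates of $z$ and $v_2$ begins with $b$. The word $v_1\zeta=\zeta v_2$ lies in $K$, and $\sigma(v_1\zeta)=\sigma(z^2r)$.

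For each element $h$ of the $\H$-class of $\zeta$, choose a representative and put $w_h=v_1h$. Then $w_h\R v_1\zeta$, so $w_h\in K$. We check the hypotheses of Lemma \ref{onto} for these words, of which there are at least $q$.

Let $a$ be the last letter of $v_1$. The maximality of $\zeta$ gives $a\zeta<_{\J}\zeta$, and so $ah<_{\J}h$. Thus $([h],a)$ labels the left transition at which the suffixes of $w_h$ leave the $\J$-class of $\zeta$. By Lemma \ref{trans}(i), distinct elements $h$ give words $w_h$ that are not $\L$-equivalent.

Condition (ii) holds because any two of the words $h$ are $\R$-equivalent and lie in $U$.

Suppose that $b$ is idle in $w_hb$. By Lemma \ref{suffix}, $yb\R y$ for a regular suffix $y\in U$ of $w_h$. If $y=y_1h$ with $y_1$ nonempty, then $y_1\zeta\R y$ contradicts the maximality of $\zeta$. Otherwise $hb\R h$, so $\zeta b\R\zeta$ and $b$ is idle in $z^2rb$. This is again a contradiction, so $b$ is active.

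It remains to show that $w_hb\in K$. Take $g,g'$ with $h\sim g\zeta$ and $g'g\zeta\sim\zeta$, and put $p=gv_1$. We have $w_h\sim\zeta v_2y$ for some word $y$. Hence $g'gw_h\sim w_h$, and so
\[
p^2o\sim gw_h\in K.
\]
Moreover $po\sim h\leq_{\R}o$ and $o\in U$. Lemma \ref{conj} therefore gives $p^2o\R p^2$, whence $p^3o\R p^3\in K$. But
\[
p^3o\sim gv_1g\zeta v_2y\sim gw_hv_2y.
\]
So $w_hv_2\in K$, and its prefix $w_hb$ lies in $K$ as well.
\end{proof}

We also need to know that a subgroup survives in every context.

\begin{lemma}\label{context}
Let $q\geq2$, let $e$ be an idempotent with $\H$-class $H$, and let $p,c$ be words. Then the map $g\mapsto[pgc]$ is injective on $H$.
\end{lemma}

\begin{proof}
Let $U$ be the set of divisors of $e$. Let $l$ be the longest suffix of $p$ with $le\L e$, and let $r$ be the longest prefix of $c$ with $er\R e$. For $g\in H$ we have $\sigma(pgr)=lgr$. By Green's Lemma, $[lgr]$ determines $g$. This settles the case $r=c$.

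Otherwise, let $rb$ be a prefix of $c$, with $b\in X$, and put $\gamma_g=(\lambda(pgr),b)$. These are distinct generators of $G$. In the word $p\,ege\,c\sim pgc$, the letters of $ger$ are idle and the next letter $b$ is active. Since $erb\notin U$, the later letters contribute an element $\delta$ that does not depend on $g$. Thus $\Theta(pgc)=\Theta(pe)\gamma_g\delta$, and the claim follows from Lemma \ref{theta}.
\end{proof}

\section{Rational classes and elliptic actions}

An {\em elliptic action} of $B$ on a rooted tree is a right action on the vertices that fixes the root and takes the father of a vertex to the father of its image \cite[Section 3]{RS}. It {\em detects} $s$ if no other element of $B$ acts as $s$ does.

We use two results from group theory. First, $G(d,q)$ is infinite for $d\geq2$ if $q\geq665$ is odd \cite{Adi}, or if $q\geq8000$ \cite{Lys}. Second, a finitely generated group of finite exponent has a smallest subgroup of finite index. This is the solution of the restricted Burnside problem \cite{Zel}.

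\begin{theorem}\label{main}
Let $q\geq2$ and $s\in B_X(2,q)$. The following conditions are equivalent and decidable:
\begin{itemize}
\item[(i)] $s\notin\Sigma$;
\item[(ii)] every subgroup consisting of divisors of $s$ is cyclic.
\end{itemize}
Suppose that $G(q,q)$ is infinite, as it is for odd $q\geq665$ and for $q\geq8000$. Then they are also equivalent to each of the following:
\begin{itemize}
\item[(iii)] $s$ is finite $\J$-above;
\item[(iv)] $s$ is a rational language;
\item[(v)] $s$ is separated from each other element by a morphism to a finite monoid;
\item[(vi)] $s$ is detected by an elliptic action on a locally finite rooted tree.
\end{itemize}
For every $q\geq1$, a single elliptic action on a locally finite tree detects all the elements outside $\Sigma$.
\end{theorem}

\begin{proof}
Corollary \ref{outside} gives (i) $\Rightarrow$ (ii) and (i) $\Rightarrow$ (iii) $\Rightarrow$ (iv). Theorem \ref{groups} gives (ii) $\Rightarrow$ (i), and Proposition \ref{decide} gives decidability. The syntactic morphism of $s$ factors through $B$, so (iv) $\Rightarrow$ (v). A locally finite tree has finitely many vertices of each depth, so (vi) $\Rightarrow$ (v).

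To construct the action, list the elements outside $\Sigma$ as $s_1,s_2,\ldots$, allowing repetitions. Let $S_0$ be the trivial monoid. For $k\geq1$, let $S_k$ be the Rees quotient of $B$ that collapses the elements dividing none of $s_1,\ldots,s_k$. It is finite by Corollary \ref{outside}. Take $S_k$ as the set of vertices of depth $k$, and take the quotient map $S_{k+1}\to S_k$ as the father map. Right multiplication is an elliptic action on this tree. The image of the identity of $S_k$ distinguishes $s_k$ from every other element. This proves the last claim and (i) $\Rightarrow$ (vi).

Finally, let $s\in\Sigma$ and let $G(q,q)$ be infinite. By Theorem \ref{groups}, $s=[pec]$ for an idempotent $e$ whose $\H$-class contains an infinite finitely generated subgroup $H_0$. Since $H_0$ has exponent dividing $q$, some $g\neq e$ lies in all its subgroups of finite index. Every morphism from $B$ to a finite monoid then identifies $g$ with $e$, and hence $[pgc]$ with $s$. But $[pgc]\neq s$ by Lemma \ref{context}. So (v) $\Rightarrow$ (i).
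\end{proof}

For $q=1$, condition (i) is sufficient for (iv) but not necessary. The word $z=babab$ is regular and lies in no subgroup, and $z^2\J ababbaba$. So $ababbaba\in\Sigma$. This word is overlap-free, and its class is therefore rational \cite{PS2}. Whether every element of $\Sigma$ is rational when $q=1$ is the part of Brzozowski's conjecture that remains open.

\end{document}
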